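\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\newtheorem{ejem}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\rH}{\mathrm H}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bl}{\mathbf l}

\begin{document}

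\title{Products and Gerstenhaber brackets\\
in the spectral sequence of a comodule category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any Hopf algebra $H$ and any $H$-comodule category we construct a
multiplicative spectral sequence converging to Hochschild--Mitchell cohomology.
With coefficients in the category itself it is a spectral sequence of
Gerstenhaber algebras, with explicit product and bracket. For Galois extensions
satisfying a Tor-vanishing condition, in particular for all flat ones, it is the
spectral sequence of \c Stefan and of Herscovich and Solotar. Examples show that
this condition is strictly weaker than flatness and cannot be omitted.
\end{abstract}

\section{Introduction}

A coaction of a Hopf algebra $H$ on an algebra, or on a linear category $\D$,
often allows its Hochschild cohomology to be computed in two steps. Group
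gradings, Galois coverings, smash products and principal bundles all provide such
coactions. Let $\C\subset\D$ be the subcategory of coinvariants. If the extension
is $H$-Galois and flat on both sides, there is for every $\D$-bimodule $M$ a
spectral sequence
\begin{equation}\label{stefan}
E_2^{p,q}=\rH^p(H,\rH^q(\C,M))\Longrightarrow \rH^{p+q}(\D,M).
\end{equation}
For algebras this is due to \c Stefan \cite{S}. Cibils and Redondo \cite{CR}
treated Galois coverings, and the statement for linear categories is the main
theorem of Herscovich and Solotar \cite{HS}.

The construction of \eqref{stefan} as a Grothendieck spectral sequence gives no
direct information on products. Multiplicativity is stated in \cite{HS} for group
actions. It was proved by Negron \cite{N1} for smash products, and by Guccione,
Guccione and Valqui \cite{GGV} for crossed products. Liu, Ren and Wang \cite{LRW}
studied cup products for semisimple $H$. The most general result we know is the
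recent theorem of Liu, Nie, Zhou and Zhu \cite{LNZZ}: the sequence \eqref{stefan}
is multiplicative for \emph{faithfully} flat Galois extensions of algebras, when
the antipode of $H$ is bijective. This does not cover all the extensions
considered by \c Stefan, for instance $k[x,y]\subset k[SL_2]$. We know of no
general result relating \eqref{stefan} to the Gerstenhaber bracket.

This article has three purposes.

The first is to remove all the hypotheses. For every Hopf algebra $H$ and every
$H$-comodule category $\D$ we construct a multiplicative spectral sequence
\begin{equation}\label{general}
E_2^{p,q}=\rH^p\bigl(H,\Ext^q_{\D^e}(\D\otimes H,M)\bigr)
\Longrightarrow \rH^{p+q}(\D,M).
\end{equation}
As a spectral sequence of vector spaces it could also be obtained by \c Stefan's
argument; what is new is its structure.

The second is to prove that for $M=\D$ it is a spectral sequence of Gerstenhaber
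algebras. The bracket has bidegree $(-1,0)$, all the differentials are derivations
of it, and it converges to the Gerstenhaber bracket of $\HH^\bullet(\D)$. We give
closed formulas for the product and the bracket on the first page.

The third is to determine when \eqref{general} takes the form \eqref{stefan}. The
canonical maps $\Ext^q_{\D^e}(\D\otimes H,M)\to\rH^q(\C,M)$ are all bijective if
and only if the extension is Galois and $\Tor_i^\C(\D,\D)=0$ for $i>0$. In
particular \eqref{stefan} carries products and brackets in the full generality of
\cite{S} and \cite{HS}. We exhibit a Galois extension which satisfies the Tor
condition and is flat on neither side, and others for which no spectral sequence
of the form \eqref{stefan} exists.

Several ingredients come from earlier work. The filtration we use is that of
Hochschild and Serre \cite{HoS}. It was applied to crossed products in
\cite{GG,GGV}, and a similar one to extensions of algebras in \cite{Ka}. Our
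formula for the bracket is a graded form of Kowalzig's \cite{Ko} for cohomology
with coefficients in a braided commutative Yetter--Drinfeld algebra. The general
case is reduced to the Galois case by adding objects to $\D$, adapting the use of
the Gabriel--Popescu theorem by El Kaoutit and G\'omez-Torrecillas \cite{EG}. This
reduction yields an extension with infinitely many objects for which we only know
flatness on one side. So the results quoted above do not apply to it, even when
$\D$ is an algebra.

The article is organized as follows. Section 2 fixes notation. In Section 3 we
filter the Hochschild--Mitchell complex and compute the first page with its
operations. Section 4 contains the main result, Theorem \ref{main}. Section 5
deals with group algebras, and Section 6 with the non-flat examples.

Throughout, $k$ is a field, and $\otimes$ and $\Hom$ without subscript are taken
over $k$. The antipode $S$ of $H$ is not assumed to be bijective.

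\section{Preliminaries}

All categories $\D$ are small and $k$-linear, ${}_y\D_x$ is the space of morphisms
from $x$ to $y$, and a bimodule is a module $M=({}_yM_x)$ over the enveloping
category $\D^e$. We refer to \cite{M1,HS} for tensor products and homological
algebra in this setting.

A \textbf{word} of length $n$ is a string $\ba=(a_1,\dots,a_n)$ of composable
morphisms, and we put $|\ba|=a_1\cdots a_n$. There is one empty word for each
object. The space $C^n(\D,M)$ consists of the multilinear functions $f$ on words
of length $n$ such that $f(\ba)\in{}_yM_x$ when $|\ba|\in{}_y\D_x$. The
\textbf{Hochschild--Mitchell cohomology} $\rH^\bullet(\D,M)$ is computed with the
differential
\[
df(a_1,\dots,a_{n+1})=a_1f(a_2,\dots)+\sum_{i=1}^n(-1)^if(\dots,a_ia_{i+1},\dots)
+(-1)^{n+1}f(a_1,\dots,a_n)a_{n+1}.
\]
We write $\HH^\bullet(\D)=\rH^\bullet(\D,\D)$.

A \textbf{pairing} is a bimodule map $M\otimes_\D N\to L$. It defines a cup
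product $(f\smile g)(\ba,\bb)=f(\ba)g(\bb)$. Let $f,g,e$ be cochains of degrees
$n,n',n''$. When the coefficients are $\D$, let $f\circ_jg$ be obtained by
substituting $g$ in the $j$-th argument of $f$, and put
\[
f\circ g=\sum_{j=1}^n(-1)^{(j-1)(n'-1)}f\circ_jg,\qquad
[f,g]=f\circ g-(-1)^{(n-1)(n'-1)}g\circ f .
\]
This is a graded Lie bracket of degree $-1$. We shall use the following
identities, valid in any operad with multiplication \cite{G,GV}; the first one
holds for every pairing.
\begin{gather}
d(f\smile g)=df\smile g+(-1)^nf\smile dg,\qquad
d[f,g]=[f,dg]+(-1)^{n'-1}[df,g],\label{der}\\
g\smile f-(-1)^{nn'}f\smile g
=df\circ g+(-1)^{n'-1}\bigl(f\circ dg-d(f\circ g)\bigr),\label{comm}\\
\begin{split}
&[f\smile g,e]-[f,e]\smile g-(-1)^{n(n''-1)}f\smile[g,e]\\
&\qquad=\pm\, d(e\{f,g\})\pm(de)\{f,g\}\pm e\{df,g\}\pm e\{f,dg\}.
\end{split}\label{leib}
\end{gather}
Here $e\{f,g\}$ is a signed sum of cochains obtained by substituting $f$ and $g$
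in two different arguments of $e$. The signs on the right of \eqref{leib} will not
matter.

For $\bh=h_1\otimes\dots\otimes h_p\in H^{\otimes p}$ we put
$|\bh|=h_1\cdots h_p$, and $\bh_{(1)}\otimes\bh_{(2)}$ denotes the coproduct in
the coalgebra $H^{\otimes p}$. Let $\bar H=H/k1$. For a right $H$-module $N$, the
cohomology $\rH^\bullet(H,N)=\Ext_H^\bullet(k,N)$ is that of the complex
$\Hom(\bar H^{\otimes\bullet},N)$ with differential
\begin{multline*}
\delta\phi(h_1,\dots,h_{p+1})=\epsilon(h_1)\phi(h_2,\dots,h_{p+1})
+\sum_{i=1}^p(-1)^i\phi(\dots,h_ih_{i+1},\dots)\\
+(-1)^{p+1}\phi(h_1,\dots,h_p)\cdot h_{p+1}.
\end{multline*}

An \textbf{$H$-comodule category} is a category $\D$ whose morphism spaces are
right $H$-comodules, $\rho(a)=a_{(0)}\otimes a_{(1)}$, such that
$\rho(ab)=a_{(0)}b_{(0)}\otimes a_{(1)}b_{(1)}$ and $\rho(1_x)=1_x\otimes1$. From
now on $\D$ is such a category and $\C=\D^{coH}$. We make $\D\otimes H$ a
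$\D$-bimodule by
\[
a(b\otimes g)c=abc_{(0)}\otimes gc_{(1)}.
\]
Each $h\in H$ gives a bimodule endomorphism $b\otimes g\mapsto b\otimes hg$, so
that
\[
T^q(M)=\Ext^q_{\D^e}(\D\otimes H,M)
\]
is a right $H$-module, and the connecting maps of $T^\bullet$ are $H$-linear. The
extension $\C\subset\D$ is \textbf{Galois} if the bimodule map
\[
\beta:\D\otimes_\C\D\to\D\otimes H,\qquad a\otimes b\mapsto ab_{(0)}\otimes b_{(1)},
\]
is bijective.

\begin{defi}
The comodule category $\D$ is \textbf{homologically Galois} if $\C\subset\D$ is
Galois and $\Tor_i^\C(\D,\D)=0$ for all $i>0$.
\end{defi}

A Galois extension which is flat on one side is homologically Galois.

For a $\C$-bimodule $\Lambda$ let $B(\D,\Lambda)$ be the bar complex computing
$\Tor^\C(\D,\Lambda)$. In degree $q$ it is spanned by the composable tensors
$a\otimes c_1\otimes\dots\otimes c_q\otimes b$ with $a\in\D$, $c_i\in\C$,
$b\in\Lambda$. The complex $Q=B(\D,\D)$ consists of free $\D$-bimodules, and
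$\Hom_{\D^e}(Q,M)=C^\bullet(\C,M)$. The map $\beta$ defines an augmentation
$\pi:Q\to\D\otimes H$. Lifting $\pi$ to a projective resolution of $\D\otimes H$
we obtain canonical maps
\[
\kappa:T^q(M)\longrightarrow\rH^q(\C,M),
\]
which commute with connecting maps.

\begin{lema}\label{kappa}
The maps $\kappa$ are bijective for all $q$ and all $M$ if and only if $\D$ is
homologically Galois.
\end{lema}

\begin{proof}
To be homologically Galois means that $\pi$ is a projective resolution, and then
$\kappa$ is bijective. Conversely, let $I$ be an injective cogenerator of the
category of bimodules. Then $\rH^q(\C,I)=\Hom_{\D^e}(\Tor_q^\C(\D,\D),I)$, while
$T^q(I)=0$ for $q>0$, and in degree zero $\kappa=\Hom_{\D^e}(\beta,I)$. So
bijectivity of $\kappa$ for $M=I$ forces the higher Tor groups to vanish and
$\beta$ to be bijective.
\end{proof}

In the homologically Galois case we identify $\rH^q(\C,M)$ with the $H$-module
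$T^q(M)$. A map $u:\D\otimes H\to M$ corresponds to the family
$m=(u(1_x\otimes1))_x$, and $m\cdot h=(u(1_x\otimes h))_x$. This is the action on
$\rH^0(\C,M)$ used in \cite{S,HS}. Since $(1\otimes1)a=a_{(0)}(1\otimes a_{(1)})$,
it satisfies
\begin{equation}\label{MU}
ma=a_{(0)}\,(m\cdot a_{(1)})\qquad(a\in\D).
\end{equation}

Finally we recall the Gabriel--Popescu theorem for a set of generators.

\begin{teo}[\cite{M2}; see also \cite{Ku}]\label{GP}
Let $\mathcal A$ be a cocomplete abelian category with exact filtered colimits,
and let $\mathcal U$ be a small full subcategory whose objects generate
$\mathcal A$. The functor $N\mapsto\Hom_{\mathcal A}(-,N)|_{\mathcal U}$ from
$\mathcal A$ to right $\mathcal U$-modules is fully faithful, and its left adjoint
is exact.
\end{teo}

\section{The filtration and its first page}

A \textbf{marked word of type $(p,q)$} is a word of length $p+q$ in which $p$
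positions are marked and the letters in the other positions belong to $\C$. A
marked letter is an arbitrary morphism of $\D$, and may also belong to $\C$. Let
$X^{p,q}(M)$ be the space of $M$-valued cochains on these words, multilinear for
each choice of marked positions. Thus $X^{0,q}(M)=C^q(\C,M)$. Let
$\bar X^{p,q}(M)$ be the subspace of those which vanish whenever some marked letter
belongs to $\C$.

Unmarked and marked letters span a category $\widetilde\D=\C\oplus\D$, in which
the product of two letters is their composite, marked if at least one of them is.
Forgetting marks is a functor $\widetilde\D\to\D$, and
$C^n(\widetilde\D,M)=\bigoplus_{p+q=n}X^{p,q}(M)$. The differential of this
complex is $d'+d''$. The part $d''$, of bidegree $(0,1)$, collects the terms in
which an unmarked letter acts on $M$ or is multiplied with a neighbour. The
remaining terms form $d'$, of bidegree $(1,0)$. The functor induces a chain map
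\[
r=(r_0,r_1,\dots):C^\bullet(\D,M)\longrightarrow\Tot X^{\bullet,\bullet}(M)
\]
which preserves cup products.

\begin{defi}
Let $F^p=F^pC^\bullet(\D,M)$ be the subcomplex of the cochains $f$ such that
$r_jf=0$ for all $j<p$. We denote by $E_r(\D,M)$ the spectral sequence of this
filtration.
\end{defi}

In other words, $f\in F^p$ if it vanishes on all words with fewer than $p$ letters
outside $\C$. We have $F^pC^n=C^n$ for $p\le0$ and $F^{n+1}C^n=0$. So the spectral
sequence lies in the first quadrant and converges to $\rH^\bullet(\D,M)$.

\begin{lema}\label{symbols}
\
\begin{enumerate}
\item The map $r_p$ induces an isomorphism from $F^p/F^{p+1}$ to
$(\bar X^{p,\bullet}(M),d'')$.
\item If $f\in F^p$ and $g\in F^{p'}$, then $f\smile g\in F^{p+p'}$ and
$r_{p+p'}(f\smile g)=r_pf\smile r_{p'}g$.
\item If moreover the coefficients are $\D$, then $f\circ_jg\in F^{p+p'-1}$. The
cochain $r_{p+p'-1}(f\circ_jg)$ is obtained by substituting the value of
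$r_{p'}g$, as a marked letter, in the $j$-th argument of $r_pf$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) A mark on a letter of $\C$ can be erased, so $r_p$ maps $F^p$ to
$\bar X^{p,\bullet}$. Its kernel is $F^{p+1}$, and $r_pd=d''r_p$ on $F^p$. For
surjectivity, choose linear complements
${}_y\D_x={}_y\C_x\oplus{}_y\mathcal W_x$. Given $u\in\bar X^{p,q}$, define $f$ on
words with letters in $\C$ or $\mathcal W$ as follows. If exactly $p$ letters are
in $\mathcal W$, mark them and apply $u$; otherwise take $0$. Then $f\in F^p$ and
$r_pf=u$.

(2) This holds because $r$ preserves cup products.

(3) Evaluate $f\circ_jg$ on a word with $m$ marks, $m'$ of which are on the
arguments of $g$, and regard the value of $g$ as marked. A nonzero result requires
$m'\ge p'$ and $m-m'+1\ge p$. Hence $m\ge p+p'-1$, and equality forces $m'=p'$.
\end{proof}

\begin{prop}\label{structure}
Every pairing induces products
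\[
E_r^{p,q}(\D,M)\otimes E_r^{p',q'}(\D,N)\to E_r^{p+p',q+q'}(\D,L),
\]
which are natural, associative and unital. For coefficients in $\D$ there are also
graded Lie brackets
\[
E_r^{p,q}\otimes E_r^{p',q'}\to E_r^{p+p'-1,q+q'}.
\]
The differentials $d_r$ satisfy \eqref{der} for the total degree. The operations
on $E_{r+1}$ are induced by those on $E_r$, and the operations on $E_\infty$ by
those on Hochschild--Mitchell cohomology. For $r\ge2$, $E_r(\D,\D)$ is a
Gerstenhaber algebra.
\end{prop}

\begin{proof}
By Lemma \ref{symbols} and \eqref{der}, the cup product is a pairing of filtered
complexes, and so is the bracket once the filtration is shifted by one. Such
pairings induce pairings of spectral sequences. This gives all the assertions
except the last, for which we must check commutativity and the Leibniz rule on
$E_2$.

Put $Z_r^s=F^s\cap d^{-1}F^{s+r}$, so that
$E_2^s=Z_2^s/(Z_1^{s+1}+dZ_1^{s-1})$. Suppose that $x\in Z_2^s$ can be written
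$x=dy+y'$ with $y\in F^{s-1}$ and $y'\in F^{s+1}$. Then $y\in Z_1^{s-1}$ and
$y'\in Z_1^{s+1}$, so $x$ vanishes in $E_2^s$. Now let $f\in Z_2^p$,
$g\in Z_2^{p'}$ and $e\in Z_2^{p''}$. By Lemma \ref{symbols}(3), the identity
\eqref{comm} is such an expression with $s=p+p'$ and $y=\pm f\circ g$. The
identity \eqref{leib} is one with $s=p+p'+p''-1$ and $y=\pm e\{f,g\}$.
\end{proof}

So far the coaction has played no role. We now use it to compute the first page.
For a word $\ba$ of length $p$ let $\ba_{(0)}\otimes\ba_{(1)}$, with
$\ba_{(1)}\in H^{\otimes p}$, be the result of applying $\rho$ to each letter.
Define
\[
\Theta:\Hom(H^{\otimes p},C^q(\C,M))\to X^{p,q}(M),\qquad
\Theta\phi(\ba,\bc)=|\ba_{(0)}|\;\phi(\ba_{(1)})(\bc).
\]
Here $\ba$ consists of $p$ marked letters and $\bc$ of $q$ unmarked ones, and
$\Theta\phi$ is zero on marked words of any other shape. If $\phi$ factors through
$\bar H^{\otimes p}$, then $\Theta\phi\in\bar X^{p,q}(M)$.

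It is convenient to build $\Theta$ one letter at a time. Given a pairing, a cochain
$s\in X^{1,q}(M)$ and a linear map $u:H\to X^{p',q'}(N)$, define
$s*u\in X^{p'+1,q+q'}(L)$ by
\[
(s*u)(\bc,a,\bc',w)=s(\bc,a_{(0)},\bc')\;u(a_{(1)})(w).
\]
Here $(\bc,a,\bc')$ has type $(1,q)$, with $a$ marked, and $s*u$ vanishes on words
whose first $q+1$ letters are not of this type. The coaction is $\C$-bilinear, so
the usual computation for the cup product gives
\begin{equation}\label{dstar}
d''(s*u)=d''s*u+(-1)^{q+1}s*d''u .
\end{equation}
Let $\iota\in X^{1,0}(\D)$ be given by $\iota(a)=a$. Then $d''\iota=0$, and for
$p\geq 1$
\begin{equation}\label{rec}
\Theta\phi=\iota*\bigl(h\mapsto\Theta(\phi(h,-))\bigr).
\end{equation}
It follows that $d''\Theta\phi=(-1)^p\Theta(d\phi)$, where $d$ is applied to the
values of $\phi$. The following identities are immediate from the definitions, the
last one by coassociativity:
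\begin{align}
(\iota*u)\smile t&=\iota*\bigl(h\mapsto u(h)\smile t\bigr),\label{s1}\\
z\smile(\iota*u)&=(z\smile\iota)*u,\label{s2}\\
(\iota*v)*u&=\iota*\bigl(h\mapsto v(h_{(1)})\smile u(h_{(2)})\bigr).\label{s3}
\end{align}
In them $t$ and $u$ are arbitrary, while $z$ and the values of $v$ lie in
$X^{0,\bullet}$.

Let $A^{p,q}(M)$ be the cohomology of $(X^{p,\bullet}(M),d'')$, so that
$A^{0,q}(M)=\rH^q(\C,M)$. The functors $\Hom(H^{\otimes p},-)$ are exact. Hence
$\smile$, $*$ and $\Theta$ pass to $A$, where \eqref{rec}--\eqref{s3} still hold.

\medskip
\emph{For the rest of this section $\D$ is homologically Galois.}

\begin{prop}\label{E1}
The map $\Theta$ induces isomorphisms
\[
\Hom(H^{\otimes p},\rH^q(\C,M))\simeq A^{p,q}(M),\qquad
\Hom(\bar H^{\otimes p},\rH^q(\C,M))\simeq E_1^{p,q}(\D,M).
\]
In particular, the map $E_1^{p,q}(\D,M)\to A^{p,q}(M)$ induced by $r_p$ is
injective.
\end{prop}

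\begin{proof}
We treat both cases together, taking $(\Lambda,V)=(\D,H)$ in the first and
$(\Lambda,V)=(\D/\C,\bar H)$ in the second. The formula
$a\otimes b\mapsto ab_{(0)}\otimes b_{(1)}$ defines a map of complexes of
$\D$-$\C$-bimodules
\[
\pi_\Lambda:B(\D,\Lambda)\to\D\otimes V ,
\]
where $\D$ and $\C$ act on the first factor of $\D\otimes V$. It is a
quasi-isomorphism for $\Lambda=\D$ by hypothesis. The bar resolution
$B(\D,\C)\to\D\otimes k1$ is also one, so by the five lemma the same holds for
$\Lambda=\D/\C$.

Let $P^{(p)}$ be spanned by the composable tensors $c\otimes w\otimes b$, where
$c\in\C$, $b\in\D$, and $w$ is a marked word with $p$ marked letters, taken in
$\Lambda$. We grade it by the number of unmarked letters of $w$. Its differential
is the alternating sum of the products of two adjacent entries, keeping only the
terms in which at least one of the two is an unmarked letter of $w$. This is a
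nonnegatively graded complex of free $\C$-$\D$-bimodules. The complex
$Q^{(p)}=\D\otimes_\C P^{(p)}$ consists of free $\D$-bimodules, and
$\Hom_{\D^e}(Q^{(p)},M)$ is $X^{p,\bullet}(M)$ in the first case and
$\bar X^{p,\bullet}(M)$ in the second.

For $p\ge1$, cutting $w$ just after its first marked letter gives
\[
Q^{(p)}=B(\D,\Lambda)\otimes_\C P^{(p-1)},
\]
where the differential of the second factor is multiplied by $-1$. Since
$P^{(p-1)}$ is bounded below and free over $\C$ on the left,
\[
\pi_\Lambda\otimes1:Q^{(p)}\longrightarrow
(\D\otimes V)\otimes_\C P^{(p-1)}=V\otimes Q^{(p-1)}
\]
is a quasi-isomorphism. Both sides are bounded below complexes of free
$\D$-bimodules, so it is a homotopy equivalence. Applying $\Hom_{\D^e}(-,M)$ to it
gives the map $u\mapsto\iota*u$, which is therefore a quasi-isomorphism. By
\eqref{rec} and induction on $p$, so is $\Theta$. In the second case we conclude
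by Lemma \ref{symbols}(1).
\end{proof}

\begin{lema}\label{action}
For $z\in\rH^q(\C,M)$ we have
$z\smile\iota=(-1)^q\,\iota*(h\mapsto z\cdot h)$ in $A^{1,q}(M)$.
\end{lema}

\begin{proof}
For $q=0$ this is \eqref{MU}. For $q>0$ take an exact sequence
$0\to M\to I\to M'\to0$ with $I$ injective. The functors $X^{p,q}$ are exact, so
there are connecting maps $\partial$ for $A^{0,\bullet}$ and $A^{1,\bullet}$. Since
$\rH^q(\C,I)=T^q(I)=0$, we can write $z=\partial z'$. The operation $-\smile\iota$
commutes with $d''$, and hence with $\partial$. The operation $\iota*-$
anticommutes with both, by \eqref{dstar}. As $\partial$ is $H$-linear on
$A^{0,\bullet}$, induction gives
\[
z\smile\iota=\partial(z'\smile\iota)
=(-1)^{q-1}\partial\bigl(\iota*(h\mapsto z'\cdot h)\bigr)
=(-1)^q\,\iota*(h\mapsto z\cdot h).\qedhere
\]
\end{proof}

\begin{prop}\label{product}
Under the isomorphisms of Proposition \ref{E1}, the product of $\phi$ of bidegree
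$(p,q)$ and $\psi$ of bidegree $(p',q')$, in $A$ or in $E_1$, is
\begin{equation}\label{cup}
(\phi\smile\psi)(\bh,\bg)=
(-1)^{qp'}\bigl(\phi(\bh)\cdot|\bg_{(1)}|\bigr)\smile\psi(\bg_{(2)}),
\end{equation}
and $d_1=\delta$. Moreover
$(z\smile z')\cdot h=(z\cdot h_{(1)})\smile(z'\cdot h_{(2)})$ for
$z\in\rH^\bullet(\C,M)$ and $z'\in\rH^\bullet(\C,N)$.
\end{prop}

\begin{proof}
The injection $E_1\to A$ preserves products and carries $d_1$ to $d'$, so we may
compute in $A$. By \eqref{s2}, Lemma \ref{action} and \eqref{s3},
\[
z\smile(\iota*u)=(-1)^q\,\iota*\bigl(g\mapsto(z\cdot g_{(1)})\smile u(g_{(2)})\bigr)
\qquad(z\in A^{0,q}).
\]
Together with \eqref{rec}, this proves \eqref{cup} for $p=0$ by induction on $p'$.
The general case follows by induction on $p$, using \eqref{rec} and \eqref{s1}.

Lift $\phi$ to a linear map with values in cocycles, and consider $d'\Theta\phi$.
The terms in which the first letter acts on $M$, or two marked letters are
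multiplied, add up to $\Theta$ of the first $p+1$ terms of $\delta\phi$. The
remaining term is $(-1)^{p+q+1}\Theta\phi\smile\iota$. Now
$\iota=\Theta(g\mapsto\epsilon(g)1)$. So by \eqref{cup} the class of that term
corresponds to $(\bh,g)\mapsto(-1)^{p+1}\phi(\bh)\cdot g$, which is the last term
of $\delta\phi$.

For the final assertion, compute both sides of
$(z\smile z')\smile\iota=z\smile(z'\smile\iota)$ by Lemma \ref{action} and
\eqref{cup}, and use that $\Theta$ is injective.
\end{proof}

Thus \eqref{cup} is the usual cup product of cochains of $H$, with coefficients in
the $H$-linear cup product of $\C$.

The formula for the bracket involves the coaction on $\rH^\bullet(\C,\D)$. This
needs some care, because cohomology need not commute with direct sums. For a vector
space $W$ let $W\otimes\D$ and $\Hom(W,\D)$ be the bimodules on which $\D$ acts
only through $\D$. They are paired into $\D$ by $(w\otimes a)\xi=a\,\xi(w)$. The
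$\C$-bilinear map $a\mapsto a_{(1)}\otimes a_{(0)}$ induces
$\rho_*:\rH^\bullet(\C,\D)\to\rH^\bullet(\C,H\otimes\D)$. A linear map
$\xi:H\to\rH^q(\C,\D)$ is the same as a class in $\rH^q(\C,\Hom(H,\D))$. For
$z\in\rH^\bullet(\C,\D)$ and $l\in H$ we define
\begin{equation}\label{conv}
(z_{(0)}\cdot l)\smile\xi(z_{(1)}):=(\rho_*(z)\cdot l)\smile\xi .
\end{equation}
If $H$ is finite dimensional, or if $\rH^\bullet(\C,-)$ commutes with direct sums,
then $\rho_*$ is a coaction and the left side has its usual meaning.

\begin{prop}\label{bracket}
The operation $\circ$ passes to $E_1(\D,\D)$. For $\phi\in E_1^{p,q}$ and
$\psi\in E_1^{p',q'}$ we have
\begin{equation}\label{circ}
\begin{gathered}
{}[\phi,\psi]=\phi\circ\psi-(-1)^{(p+q-1)(p'+q'-1)}\psi\circ\phi,\\
\phi\circ\psi=\sum_{j=1}^p(-1)^{(j-1)(p'-1)+(p-1)q'}\,\phi\bullet_j\psi,\\
(\phi\bullet_j\psi)(\bh,\bg,\bl)=
\bigl(\psi(\bg_{(2)})_{(0)}\cdot|\bl_{(1)}|\bigr)\smile
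\phi\bigl(\bh,\ |\bg_{(1)}|\,\psi(\bg_{(2)})_{(1)},\ \bl_{(2)}\bigr),
\end{gathered}
\end{equation}
where $\bh\in H^{\otimes(j-1)}$, $\bg\in H^{\otimes p'}$ and
$\bl\in H^{\otimes(p-j)}$.
\end{prop}

\begin{proof}
For $f\in F^p$ and $g\in F^{p'}$ the left side of \eqref{comm} lies in $F^{p+p'}$.
So $\circ$ is compatible with $d_0$, and passes to $E_1$.

Lift $\phi$ and $\psi$ to maps on tensor powers of $\bar H$ with values in
cocycles. Choose $f\in F^p$ and $g\in F^{p'}$ with $r_pf=\Theta\phi$ and
$r_{p'}g=\Theta\psi$. By Lemma \ref{symbols}(3), the cochain
$r_{p+p'-1}(f\circ_jg)$ is zero for $j>p$. For $j\le p$ it is supported on the
words $(\ba,\bb,\bc',\ba',\bc)$, where $\ba,\bb,\ba'$ are marked, of lengths
$j-1$, $p'$, $p-j$, and $\bc',\bc$ are unmarked, of lengths $q'$, $q$. Its value on
such a word is
\[
|\ba_{(0)}|\,|\bb_{(0)}|\,y_{(0)}\,|\ba'_{(0)}|\;
\phi\bigl(\ba_{(1)},\,|\bb_{(1)}|y_{(1)},\,\ba'_{(1)}\bigr)(\bc),
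\qquad y=\psi(\bb_{(2)})(\bc').
\]
This is a cup product with other coefficients. Indeed, put $W=H^{\otimes j}$ and
define
\begin{align*}
\psi^\sharp&:H^{\otimes(j-1+p')}\to C^{q'}(\C,W\otimes\D),&
\psi^\sharp(\bh,\bg)(\bc')&=(\bh\otimes|\bg_{(1)}|y_{(1)})\otimes y_{(0)},\\
\phi^\flat&:H^{\otimes(p-j)}\to C^q(\C,\Hom(W,\D)),&
\phi^\flat(\bl)(\bc)&=\bigl(w\mapsto\phi(w,\bl)(\bc)\bigr),
\end{align*}
where now $y=\psi(\bg_{(2)})(\bc')$. Both maps take values in cocycles, the first
because $\rho$ is $\C$-bilinear. The value computed above shows that
\[
r_{p+p'-1}(f\circ_jg)=\Theta\psi^\sharp\smile\Theta\phi^\flat .
\]
By \eqref{cup}, the class of this cochain in $A$ corresponds to
\[
(\bh,\bg,\bl)\mapsto(-1)^{q'(p-j)}
\bigl(\psi^\sharp(\bh,\bg)\cdot|\bl_{(1)}|\bigr)\smile\phi^\flat(\bl_{(2)}).
\]
The class of $\psi^\sharp(\bh,\bg)$ is the sum of the images of the classes
$\rho_*\psi(\bg_{(2)})$ under the bimodule maps induced by $H\to W$,
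$t\mapsto\bh\otimes|\bg_{(1)}|t$. The action and the cup product are natural in the
coefficients. Hence, by \eqref{conv}, the last expression is
$(-1)^{q'(p-j)}\phi\bullet_j\psi$. Multiplying by the sign $(-1)^{(j-1)(p'+q'-1)}$
from the definition of $f\circ g$ gives \eqref{circ} in $A$, and therefore in
$E_1$.
\end{proof}

\section{The spectral sequence}

We first check that the spectral sequence of Section 3 is the one studied in
\cite{S,HS}.

\begin{prop}\label{compare}
Let $\D$ be homologically Galois. From the second page on, $E_r(\D,M)$ is
isomorphic to the Grothendieck spectral sequence of the composite
$\rH^0(\D,-)=\Hom_H(k,-)\circ\rH^0(\C,-)$.
\end{prop}

\begin{proof}
By Proposition \ref{product}, $E_2^{p,q}=\rH^p(H,T^q(M))$. For $p=q=0$ this gives
the stated factorization. For injective $M$ it shows that
$\rH^p(H,T^0(M))=\rH^p(\D,M)=0$ when $p>0$. So the Grothendieck spectral sequence
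is defined.

Since $F^{n+1}C^n=0$, the row $E_1^{\bullet,0}(\D,N)$ is a subcomplex of
$C^\bullet(\D,N)$ for every bimodule $N$, and it is naturally isomorphic to
$\Hom(\bar H^{\otimes\bullet},T^0(N))$. Let $M\to I^\bullet$ be an injective
resolution and put $Y^\bullet=T^0(I^\bullet)$. We obtain filtered maps
\[
C^\bullet(\D,M)\longrightarrow\Tot C^\bullet(\D,I^\bullet)
\longleftarrow\Tot\Hom(\bar H^{\otimes\bullet},Y^\bullet),
\]
where the middle term is filtered by $F^p$ and the last by the number $p$ of
factors $\bar H$. The first map is an isomorphism on $E_1$ because the functors
$\bar X^{p,q}$ are exact. The second is one because $E_1^{p,q}(\D,I^t)=0$ for
$q>0$.

Now let $J^{s,t}$ be a Cartan--Eilenberg resolution of the complex of $H$-modules
$Y^t$, with $s$ the resolution degree. The Grothendieck spectral sequence is that
of $\Hom_H(k,J)$, filtered by $s$. Filter $\Hom(\bar H^{\otimes p},J^{s,t})$ by
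$p+s$, and consider the filtered maps
\[
\Tot\Hom(\bar H^{\otimes\bullet},Y)\longrightarrow
\Tot\Hom(\bar H^{\otimes\bullet},J)\longleftarrow\Tot\Hom_H(k,J).
\]
On the $q$-th row of $E_1$ they induce the same maps, with $Y$ replaced by $T^q(M)$
and $J$ by an injective resolution of $T^q(M)$. These are the quasi-isomorphisms
comparing the two computations of $\Ext_H(k,T^q(M))$. So both maps are isomorphisms
on $E_2$.
\end{proof}

Let now $\D$ be an arbitrary $H$-comodule category. We shall make it homologically
Galois by adding objects. If $V$ is a finite dimensional comodule with basis
$(e_i)$ and $\rho(e_i)=\sum_je_j\otimes t_{ji}$, then $V^*$ is a comodule with
$\rho(e^i)=\sum_je^j\otimes S(t_{ij})$. The antipode axioms say that the evaluation
$V^*\otimes V\to k$ and the coevaluation $k\to V\otimes V^*$ are colinear.

Fix a set of representatives of the nonzero finite dimensional comodules,
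containing the trivial comodule $k$. The category $\hD$ has as objects the pairs
$(x,V)$, with $x$ an object of $\D$ and $V$ in this set, and
\[
{}_{(y,W)}\hD_{(x,V)}=W\otimes{}_y\D_x\otimes V^* .
\]
Composition is given by evaluation and by composition in $\D$. With the tensor
product coactions, $\hD$ is an $H$-comodule category. We put $\hC=\hD^{coH}$ and
identify $\D$ with the full subcategory on the objects $(x,k)$.

In $\hD$, the object $(x,V)$ is a direct sum of $\dim V$ copies of $(x,k)$. Hence
restriction from $\hD$-bimodules to $\D$-bimodules is an equivalence compatible
with pairings. Its inverse sends $M$ to the bimodule $\widehat M$ with components
$W\otimes{}_yM_x\otimes V^*$.

The next proposition adapts the reconstruction theorem of \cite{EG}.

\begin{prop}\label{enlarge}
The extension $\hC\subset\hD$ is Galois and $\hD$ is flat as a left $\hC$-module.
In particular, $\hD$ is homologically Galois.
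\end{prop}

\begin{proof}
Let $\mathcal A$ be the category of Hopf modules. Its objects are the right
$\D$-modules $N=(N_z)$ whose components are $H$-comodules with
$\rho(na)=n_{(0)}a_{(0)}\otimes n_{(1)}a_{(1)}$. Kernels and colimits in
$\mathcal A$ are computed on the underlying vector spaces, so it is abelian and
cocomplete, with exact filtered colimits.

For $\alpha=(x,V)$ let $U_\alpha$ be the Hopf module with
$(U_\alpha)_z=V\otimes{}_x\D_z={}_\alpha\hD_{(z,k)}$. Every element of $N_x$ lies
in a finite dimensional subcomodule $V$, and so in the image of the map
$U_{(x,V)}\to N$, $v\otimes a\mapsto va$. Thus the $U_\alpha$ generate
$\mathcal A$. For $\gamma=(y,W)$, Yoneda's lemma gives
\[
\Hom_\D(U_\alpha,U_\gamma)=\Hom(V,W\otimes{}_y\D_x)={}_\gamma\hD_\alpha .
\]
Since evaluation and coevaluation are colinear, the colinear maps correspond to the
coinvariant elements. So $\hC$ is the full subcategory of $\mathcal A$ on the
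generators $U_\alpha$, and Theorem \ref{GP} applies.

The left adjoint in that theorem sends a right $\hC$-module $K$ to the Hopf module
with components $K\otimes_{\hC}\hD_{(z,k)}$. Its exactness means that each left
$\hC$-module $\hD_{(z,k)}$ is flat. The module $\hD_{(z,V)}$ is a direct sum of
copies of $\hD_{(z,k)}$, so it is flat too.

Full faithfulness means that the counit of the adjunction is an isomorphism. We
apply this to $U_\gamma\otimes H$, with coaction $1\otimes\Delta$ and action
$(u\otimes h)a=ua_{(0)}\otimes ha_{(1)}$. The map $f\mapsto(f\otimes1)\rho$ is an
isomorphism
\[
{}_\gamma\hD_\alpha=\Hom_\D(U_\alpha,U_\gamma)\longrightarrow
\Hom_{\mathcal A}(U_\alpha,U_\gamma\otimes H),
\]
natural in $\alpha\in\hC$, whose inverse is composition with $1\otimes\epsilon$.
The component of the counit at $z$ is therefore
\[
{}_\gamma\hD\otimes_{\hC}\hD_{(z,k)}\longrightarrow{}_\gamma\hD_{(z,k)}\otimes H,
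\qquad f\otimes u\mapsto fu_{(0)}\otimes u_{(1)} ,
\]
which is a component of the Galois map of $\hD$. The Galois map is thus a map of
$\hD$-bimodules whose restriction to $\D$ is bijective. Hence it is bijective.
\end{proof}

Restriction sends $\hD\otimes H$ to $\D\otimes H$, compatibly with the action of
$H$. Lemma \ref{kappa} and Proposition \ref{enlarge} therefore give an isomorphism
of $H$-modules
\begin{equation}\label{That}
T^q(M)\simeq\rH^q(\hC,\widehat M).
\end{equation}
We use it to define cup products, and the operation \eqref{conv}, on $T^\bullet$.
We can now prove the main theorem.

\begin{teo}\label{main}
Let $H$ be any Hopf algebra, $\D$ any $H$-comodule category and $\C=\D^{coH}$. For
every $\D$-bimodule $M$ there is a first quadrant spectral sequence, natural in
$M$,
\[
E_1^{p,q}=\Hom(\bar H^{\otimes p},T^q(M)),\qquad
E_2^{p,q}=\rH^p(H,T^q(M))\Longrightarrow\rH^{p+q}(\D,M),
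\]
where $T^q(M)=\Ext^q_{\D^e}(\D\otimes H,M)$. It has the following properties.
\begin{enumerate}
\item It is multiplicative. Pairings of bimodules induce natural, associative and
unital pairings of spectral sequences, which are given on $E_1$ by \eqref{cup} and
converge to the cup product.
\item For $M=\D$ there are brackets
$E_r^{p,q}\otimes E_r^{p',q'}\to E_r^{p+p'-1,q+q'}$, which are given on $E_1$ by
\eqref{circ} and converge to the Gerstenhaber bracket of $\HH^\bullet(\D)$. Every
$d_r$ is a derivation of the product and of the bracket, and $E_r$ is a
Gerstenhaber algebra for $r\ge2$.
\item The canonical maps $\kappa:T^q(M)\to\rH^q(\C,M)$ preserve products. They are
bijective for all $q$ and $M$ if and only if $\C\subset\D$ is Galois and
$\Tor_i^\C(\D,\D)=0$ for all $i>0$. In this case the spectral sequence, with its
operations, is isomorphic to $E_r(\D,M)$ for $r\ge1$. For $r\ge2$ it is then the
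Grothendieck spectral sequence
\[
\rH^p(H,\rH^q(\C,M))\Longrightarrow\rH^{p+q}(\D,M).
\]
\end{enumerate}
\end{teo}

\begin{proof}
We take $E_r=E_r(\hD,\widehat M)$. Consider the restriction of cochains
\[
\mathrm{res}:C^\bullet(\hD,\widehat M)\to C^\bullet(\D,M).
\]
It preserves $\smile$ and the operations $\circ_j$. It is also a
quasi-isomorphism. Indeed, restriction of bimodules is an equivalence, so the bar
resolution of $\hD$ restricts to a projective resolution of $\D$, and
$\mathrm{res}$ is induced by the inclusion in it of the bar resolution of $\D$.
Thus $E_r$ converges to $\rH^\bullet(\D,M)$. The description of $E_1$ and $E_2$ and
the assertions (1) and (2) now follow from \eqref{That} and Propositions
\ref{structure}, \ref{E1}, \ref{product} and \ref{bracket}. These apply to $\hD$ by
Proposition \ref{enlarge}.

In the same way, the complex $B(\hD,\hD)$ restricts to a projective resolution of
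$\D\otimes H$, and the inclusion of $Q$ in it lifts $\pi$. So under \eqref{That}
the map $\kappa$ is the restriction $\rH^q(\hC,\widehat M)\to\rH^q(\C,M)$, which
preserves products. The criterion for bijectivity is Lemma \ref{kappa}. The map
$\mathrm{res}$ is filtered, and restriction commutes with $\Theta$. When the
criterion holds, $\mathrm{res}$ therefore induces on $E_1$ the isomorphism
$\Hom(\bar H^{\otimes p},\kappa)$. Proposition \ref{compare} finishes the proof.
\end{proof}

\begin{coro}\label{flat}
Let $\C\subset\D$ be an $H$-Galois extension such that $\D$ is flat over $\C$ on at
least one side. Then the spectral sequence \eqref{stefan} exists and is
multiplicative. For $M=\D$ it is a spectral sequence of Gerstenhaber algebras.
\end{coro}

The corollary contains the main theorem of \cite{HS} and the multiplicativity
theorem of \cite{LNZZ}. The next one extends the braided commutativity proved by
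Negron \cite{N2} for smash products with finite dimensional Hopf algebras.

\begin{coro}\label{braided}
For any $H$-comodule category $\D$, and all $z\in T^q(\D)$ and $z'\in T^{q'}(\D)$,
\[
z\smile z'=(-1)^{qq'}\,z'_{(0)}\smile(z\cdot z'_{(1)}).
\]
\end{coro}

\begin{proof}
Extend cocycles of $\hC$ representing $z$ and $z'$ to cochains $f$ and $g$ of
$\hD$, and apply $r_0$ to \eqref{comm}. The term $f\circ dg$ gives zero because
$dg\in F^1$, and $d(f\circ g)$ gives a coboundary. By \eqref{circ} we obtain
\[
z'\smile z-(-1)^{qq'}z\smile z'=(\delta z)\circ z'
=z'\smile z-z'_{(0)}\smile(z\cdot z'_{(1)}).\qedhere
\]
\end{proof}

\begin{obs}
As usual, convergence concerns associated graded objects. We have
$[F^p\HH,F^{p'}\HH]\subset F^{p+p'-1}\HH$, and $E_\infty$ determines this bracket
modulo $F^{p+p'}\HH$. In particular it gives no information when $p=p'=0$. Example
\ref{witt} shows that $p+p'-1$ cannot be replaced by $p+p'$.
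\end{obs}

\section{Conjugacy classes and brackets for $H=kG$}

A $kG$-comodule category is a $G$-graded category $\D=\bigoplus_{g\in G}\D^g$, and
$\C=\D^1$. In this section we assume that the grading is strong, which is
equivalent to the Galois condition \cite[Section 3]{HS}. An arbitrary grading is
reduced to this case by passing to $\hD$. For each $x$ and $g$ we can write
$1_x=\sum_i b_ib_i'$ with $b_i\in\D^{g^{-1}}$ and $b'_i\in\D^g$. The formula
$a=\sum_i(ab_i)b'_i$ shows that $\D^g$ is projective as a left $\C$-module. So
Corollary \ref{flat} applies.

Decompositions along conjugacy classes were considered in \cite[Section 4]{HS} for
group actions. We record how they interact with the two operations. For
$\Gamma\subset G$ put $\D^\Gamma=\bigoplus_{s\in\Gamma}\D^s$.

\begin{prop}
For each subset $\Gamma\subset G$ stable under conjugation, $E_r(\D,\D)$ has a
direct summand $E_r(\Gamma)$ with
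\[
E_2^{p,q}(\Gamma)=\rH^p(G,\rH^q(\C,\D^\Gamma)).
\]
The product and the bracket map $E_r(\Gamma)\otimes E_r(\Gamma')$ to
$E_r(\Gamma\Gamma')$. For $r\geq2$, $E_r(\D,\D)$ is the direct sum of the
$E_r(\gamma)$, where $\gamma$ runs over the conjugacy classes, in each of the
following cases:
\begin{enumerate}
\item $G$ has finitely many conjugacy classes;
\item the $kG$-module $k$ and the $\C$-bimodule $\C$ have resolutions by finitely
generated projectives.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C_\Gamma$ consist of the cochains $f$ such that
$f(a_1,\dots,a_n)\in\D^{g_1\cdots g_n\Gamma}$ whenever $a_i\in\D^{g_i}$. Since
$g\Gamma=\Gamma g$ for all $g$, this is a subcomplex, and $\smile$ and $\circ_j$
map $C_\Gamma\otimes C_{\Gamma'}$ to $C_{\Gamma\Gamma'}$. Membership in $F^p$ can
be tested on words with homogeneous letters. Hence
$C^\bullet(\D,\D)=C_\Gamma\oplus C_{G\setminus\Gamma}$ as filtered complexes. The
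map $\Theta$ matches this decomposition with
$\D=\D^\Gamma\oplus\D^{G\setminus\Gamma}$, which gives $E_2(\Gamma)$. Finally, the
map $\bigoplus_\gamma E_2(\gamma)\to E_2$ is bijective in the first case because
the sum is finite. It is bijective in the second because $\rH^p(G,-)$ and
$\rH^q(\C,-)$ commute with direct sums.
\end{proof}

\begin{obs}
For the direct sum decomposition it is not enough that each conjugacy class be
finite, which is the hypothesis made in \cite[Section 4]{HS}. Take $\C=k$ and
$\D=kG$, with $G$ free abelian on $t_1,t_2,\dots$. The derivation
$t_i\mapsto t_i^2$ defines an element of $\HH^1(kG)$ with a nonzero component at
each of the classes $\{t_i\}$.
\end{obs}

\begin{ejem}\label{witt}
Let $G$ be infinite cyclic with generator $t$. Then $E_2^{p,q}=0$ for $p\ge2$. So
$F^2\HH^\bullet(\D)=0$, and the kernel $F^1\HH^{q+1}(\D)$ of the restriction to
$\C$ is $\rH^1(G,\rH^q(\C,\D))$. Formula \eqref{circ} therefore computes the
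Gerstenhaber bracket on this kernel exactly.

For a $G$-invariant class $z\in\rH^q(\C,\D^{t^m})$, let $L(z)\in\HH^{q+1}(\D)$ be
the class of the cocycle $\phi:t^i\mapsto iz$. Let $\psi$ be defined in the same
way from an invariant class $z'\in\rH^{q'}(\C,\D^{t^{m'}})$. Then
$(\phi\circ\psi)(t^i)=i(i+m')\,z'\smile z$, and
$z\smile z'=(-1)^{qq'}z'\smile z$ by Corollary \ref{braided}. Hence
\[
[L(z),L(z')]=(m'-m)\,L(z'\smile z).
\]
For $\C=k$ these are the relations of the Witt algebra $\HH^1(k[t,t^{-1}])$.
\end{ejem}

\section{Computations for non-flat Galois extensions}

We now show that the condition in Theorem \ref{main}(3) lies strictly between
being Galois and being flat Galois. The examples are suggested by Beilinson's
resolution of the diagonal of projective space \cite{B}.

Let $n\ge1$ and $R=k[SL_{n+1}]$, and let $x_0,\dots,x_n\in R$ be the entries of
the first column. Let $P\subset SL_{n+1}$ be the subgroup of matrices whose first
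column has the form $(\lambda,0,\dots,0)$. It is smooth of dimension $n^2+n$, and
$SL_{n+1}/P=\mathbb P^n$. Put $H=k[P]$, so that $\lambda\in H$ is grouplike. Right
translation gives a coaction $\sigma:R\to R\otimes H$.

Let $\D(n)$ be the category with objects $0$ and $1$, with ${}_j\D(n)_i=R$ for all
$i,j$, and with composition the product of $R$. It is an $H$-comodule category for
\[
\rho(f)=\sigma(f)\,(1\otimes\lambda^{i-j}),\qquad f\in{}_j\D(n)_i .
\]
The coinvariants of ${}_j\D(n)_i$ are the global sections of $\mathcal O(j-i)$ on
$\mathbb P^n$. So the subcategory $\C(n)$ of coinvariants is the path category of
the Kronecker quiver with $n+1$ arrows $x_0,\dots,x_n$ from $0$ to $1$.

\begin{teo}
The extension $\C(n)\subset\D(n)$ is $H$-Galois, and it is flat on neither side.
\begin{enumerate}
\item For $n=1$ it is homologically Galois. So \eqref{stefan} exists, with the
products and brackets of Theorem \ref{main}.
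\item For $n\ge2$ and $M=\D(n)$ there is no spectral sequence of the form
\eqref{stefan}, for any $H$-module structures on the spaces $\rH^q(\C(n),M)$.
\end{enumerate}
\end{teo}

\begin{proof}
Write $\C=\C(n)$, $\D=\D(n)$ and $V={}_1\C_0$. As a path category, $\C$ has the
projective bimodule resolution
\begin{equation}\label{kron}
0\to\C_1\otimes V\otimes{}_0\C\to
(\C_0\otimes{}_0\C)\oplus(\C_1\otimes{}_1\C)\to\C\to0,
\end{equation}
where $\C_i$ and ${}_i\C$ are the representable left and right modules, and the
first map is $a\otimes x\otimes b\mapsto(ax\otimes b,-a\otimes xb)$. It shows that
$\Tor_1^\C$ of the simple right module at the object $1$ with $\D$ is given by the
kernel of the multiplication $V\otimes R\to R$. This kernel contains
$x_0\otimes x_1-x_1\otimes x_0$, so $\D$ is not flat on the left. The simple left
module at $0$ shows in the same way that it is not flat on the right.

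Put $\Sigma=R\otimes R$, $u_l=x_l\otimes1$ and $v_l=1\otimes x_l$. By
\eqref{kron}, each component ${}_j\Tor^\C_\bullet(\D,\D)_i$ is the homology of the
two-term complex
\[
\partial:\Sigma^{n+1}\to\Sigma^2,\qquad e_l\mapsto(u_l,-v_l).
\]
The row $(u_l)$ is unimodular, so its relations are generated by the elements
$u_le_m-u_me_l$. Hence the second summand of $\Sigma^2$ maps onto the cokernel of
$\partial$, with kernel the ideal $J$ generated by the elements $u_lv_m-u_mv_l$.

Let $g,g'$ be points of $SL_{n+1}$ over a commutative $k$-algebra. The generators
of $J$ vanish at $(g,g')$ if and only if the first columns of $g$ and $g'$ have
zero exterior product. Multiplying by $g^{-1}$, this means that $g^{-1}g'\in P$.
Thus $(g,p)\mapsto(g,gp)$ is an isomorphism from $SL_{n+1}\times P$ onto
$\operatorname{Spec}\Sigma/J$. On functions it is
\[
\Sigma/J\xrightarrow{\ \sim\ }R\otimes H,\qquad
f\otimes f'\mapsto(f\otimes1)\sigma(f').
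\]
The component ${}_j\beta_i$ is this map multiplied by the unit
$1\otimes\lambda^{i-1}$. So the extension is Galois.

The ring $\Sigma$ is a domain and $\partial$ has rank $2$. For $n=1$ it is
therefore injective, which proves (1).

For (2), the resolution \eqref{kron} gives $\rH^q(\C,-)=0$ for $q>1$. The ring $H$
is regular of dimension $n^2+n$, so $\rH^p(H,-)=0$ for $p>n^2+n$. A spectral
sequence \eqref{stefan} would then force $\HH^m(\D)=0$ for $m>n^2+n+1$. On the
other hand, $\D$ is equivalent to the category with one object defined by $R$, and
$R$ is smooth of dimension $n^2+2n$. By the Hochschild--Kostant--Rosenberg theorem
\cite{HKR}, $\HH^m(R)\simeq\bigwedge_R^m\operatorname{Der}_k(R)$, which is nonzero
for $m=n^2+2n$. This is a contradiction when $n\ge2$.
\end{proof}

\begin{obs}
These categories have two objects, so they also give examples of algebras: the
Kronecker algebra with $n+1$ arrows inside $M_2(k[SL_{n+1}])$. For $n\ge2$, where
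\eqref{stefan} fails, the spectral sequence \eqref{general} of Theorem \ref{main}
is still available, with all its structure.
\end{obs}

\end{document}
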